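\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of large diameter growth for vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fan, Guo and Luo recently showed that a smooth, simply connected
vortex patch starting in the unit disk can exceed any prescribed
diameter under the 2D Euler flow. One step of their proof is a
validated numerical computation. We give a short proof that needs no
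computer. It keeps their three-vortex mechanism, but finds the
quadrupole moment of the separatrix in closed form, follows the passive
particle through an exact identity, and selects the outgoing particle
by nested intervals.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The vorticity of an ideal incompressible fluid in the plane
$\mathbb R^2=\mathbb C$ obeys the Euler equation
\begin{equation}\label{eq:euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad
 u=K*\omega,\qquad K(z):=\frac{i}{2\pi\bar z}.
\end{equation}
The open disk with center $z$ and radius $r$ is denoted by $B_r(z)$, or
by $B_r$ if $z=0$.

Bounded integrable data determine a unique global solution of
\eqref{eq:euler}, which is carried by an area-preserving flow
\cite{Yudovich,MB}. An indicator function thus evolves as a
\emph{vortex patch} $\mathbf1_{D_t}$, and smoothness of $\partial D_t$
is never lost \cite{Chemin,BC}.

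Vorticity of one sign can spread only slowly. The diameter of its
support was shown to be $O(t^{1/3})$ in \cite{Marchioro},
$O((t\log t)^{1/4})$ in \cite{ISG}, and $O(t^{1/4})$ in \cite{CFW}.
No patch is known whose diameter tends to infinity. Fan, Guo and Luo
\cite{FGL} proved, however, that no bound holds uniformly over all times
and all patches starting in the unit disk. The purpose of this note is
to give a simpler proof of their theorem.

\begin{theorem}[Fan--Guo--Luo]\label{thm:main}
Let $N>0$. There are a simply connected domain $D_0\subset B_1$ with
$C^\infty$ boundary and a time $T_N\in(0,\infty)$ for which the solution
$\omega(t)=\mathbf1_{D_t}$ of \eqref{eq:euler} has
\[
 \diam D_{T_N}>N.
\]
\end{theorem}

\subsection*{About the use of AI}
This note, including its proofs, was produced by the AI model Claude.

\subsection{Related work}

The mechanism used here is due to \cite{FGL}. Three equal vortices near
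their separatrix alternate short transitions with long waits. Each
transition kicks a distant passive particle, and each wait winds an arc
of particles around the origin, so that a favorable subarc can be
selected for the next kick. Thin corridors then join everything into one
patch. We use none of the lemmas of \cite{FGL}, and we simplify the
argument in four places.
\begin{itemize}
\item In \cite{FGL} the size of the kick is an integral whose phase is
another integral, and its sign is found by validated numerics. Here it
is a beta integral (Lemma~\ref{lem:separatrix}).
\item In \cite{FGL} the frame follows one vortex, and two Hamiltonians
are compared through their expansions. We use one Hamiltonian, that of a
uniformly rotating frame. Its derivative is given by the exact formula
\eqref{eq:exact}, from which the kick is read off.
\item The iteration needs no favorable sector, no mean angular speed,
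and no matching of scales. Each step consists of two applications of
the intermediate value theorem.
\item The passage to a patch needs neither a fourth vortex nor the
approximation theorem of \cite{Guo}. We quote only Yudovich theory and
the localization theorem of Marchioro and Pulvirenti \cite{MP93}.
\end{itemize}

Our other tools are classical. The three-vortex problem is integrable
\cite{Novikov,Aref}. The discrete Fourier variables of
Section~\ref{sec:source}, and the reduction to a solvable equation for
the area of the vortex triangle, go back to Aref and Pomphrey \cite{AP};
Kuznetsov and Zaslavsky \cite{KZ} applied them to passive particles. Our
Hamiltonian is the analogue of the Jacobi integral of celestial
mechanics. The kick is a Melnikov integral; see \cite{KC,CMNO} for such
integrals in four-vortex problems. Nested intervals are used as in
\cite{LY}.

\subsection{Outline of the construction}
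The proof has four steps.

\medskip
\textbf{Step 1: The vortices.}
For arbitrarily large $T$, we find three vortices that rotate rigidly up
to an error decaying exponentially away from the times $nT$. At each of
these times they deliver a quadrupole impulse of size bounded below
(Section~\ref{sec:source}).

\medskip
\textbf{Step 2: Kick and shear.}
The Hamiltonian $h\approx|z|^2$ of a distant particle $z$ goes up or
down near time $nT$, according to the polar angle of $z$. Between kicks,
particles with different values of $h$ drift apart in angle
(Sections~\ref{sec:particle} and~\ref{sec:period}).

\medskip
\textbf{Step 3: Iteration.}
If $h$ fills a short interval on an arc of particles, then after the
wait the arc presents every phase to the next kick. After that kick, $h$
fills the adjacent interval above (Section~\ref{sec:iteration}).

\medskip
\textbf{Step 4: The patch.}
We replace the vortices by small disks, and only afterwards connect the
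disks to each other and to the particle (Section~\ref{sec:patch}).

\section{The three-vortex motion}\label{sec:source}

This section constructs the vortex motion. The estimates needed later
are collected in Proposition~\ref{prop:source}.

\subsection{Notation and conventions}
Sums over $j$ run over $1,2,3$. The positive constants $c,C$, and those
implied by $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$, are
absolute. In particular they do not depend on the period $T$ below.

\subsection{Construction}
Three point vortices of circulation $2\pi$ move according to
\begin{equation}\label{eq:vortices}
 \dot a_j=\sum_{k\ne j}\frac{i}{\bar a_j-\bar a_k}
 =i\,\partial_{\bar a_j}\log\prod_{k<l}|a_k-a_l|^2.
\end{equation}
We take $\sum_ja_j=0$ and write $a_j=\zeta^jp+\zeta^{-j}q$, where
$\zeta=e^{2\pi i/3}$. Then
\[
 \sum_ja_j^2=6pq,\qquad \prod_{k<l}|a_k-a_l|^2=27|p^3-q^3|^2.
\]
We have $p=\frac13\sum_j\zeta^{-j}a_j$ and
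$\partial_{\bar p}=\sum_j\zeta^{-j}\partial_{\bar a_j}$, and similarly
for $q$. So \eqref{eq:vortices} becomes
\begin{equation}\label{eq:pq}
 \dot p=\frac{i\bar p^2}{\bar p^3-\bar q^3},\qquad
 \dot q=-\frac{i\bar q^2}{\bar p^3-\bar q^3}.
\end{equation}
Both $|p|^2+|q|^2$ and $\Delta:=|p^3-q^3|^2>0$ are conserved, so
solutions are global and free of collisions. We fix $|p|^2+|q|^2=2$,
which gives $|a_j|\le2$. Define $m$ and $\sigma$ by
\[
 |p|^2=1+m,\qquad |q|^2=1-m,\qquad
 \sigma:=\frac{\bar p^3+\bar q^3}{\bar p^3-\bar q^3}.
\]
Then \eqref{eq:pq} gives
\begin{equation}\label{eq:relative}
 \bar p\Bigl(\dot p-\frac i2p\Bigr)
 =-\bar q\Bigl(\dot q-\frac i2q\Bigr)=\frac i2(\sigma-m).
\end{equation}
Taking real parts, we get $\dot m=-\Im\sigma$. Moreover,
$\Delta\Re\sigma=|p|^6-|q|^6$, and the parallelogram law gives
$\Delta|\sigma|^2+\Delta=2|p|^6+2|q|^6$. In terms of $m$,
\begin{equation}\label{eq:sigma}
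 \sigma=\frac{2m(3+m^2)}{\Delta}-i\dot m,\qquad
 |\sigma|^2=\frac{12m^2+4-\Delta}{\Delta}.
\end{equation}
It follows that
\begin{equation}\label{eq:oscillator}
 \dot m^2=f_\Delta(m^2),\qquad \ddot m=mf_\Delta'(m^2),
\end{equation}
where
\[
 f_\Delta(y):=\frac{12y+4-\Delta}{\Delta}-\frac{4y(3+y)^2}{\Delta^2},
 \qquad f_4(y)=\frac y4(3-6y-y^2).
\]
Indeed, the first equation in \eqref{eq:oscillator} restates
\eqref{eq:sigma}. Differentiating it gives the second on the dense set
of states $(p,q)$ with $\Im\sigma\ne0$, and hence everywhere by
continuity.

We choose the initial data
\[
 p(0)=\sqrt{1+\mu},\qquad q(0)=\sqrt{1-\mu},\qquad 0<\mu<1.
\]
As $\mu$ increases, $\Delta$ increases continuously from $0$ to $8$, so
we may use $\Delta$ as the parameter. Since $\sigma(0)$ is real, we have
$\dot m(0)=0$ and $f_\Delta(\mu^2)=0$.

The departure from rigid rotation is measured by
\[
 w_j:=\dot a_j-\frac i2a_j .
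\]
These velocities sum to zero. With $Q:=pq$, we have
$\sum_ja_jw_j=3(\dot Q-iQ)$, and \eqref{eq:relative} yields
\begin{equation}\label{eq:Q}
 |Q|^2=1-m^2,\qquad \frac{\dot Q}{Q}=i-\frac{im(\sigma-m)}{1-m^2}.
\end{equation}

\subsection{The separatrix}
For $\Delta=4$, the function $Q$ is elementary.

\begin{lemma}[Quadrupole impulse]\label{lem:separatrix}
If $\Delta=4$, then $m(t)\to0$ as $|t|\to\infty$, and
\[
 \int_{\mathbb R}(\dot Q-iQ)\,dt\ne0.
\]
\end{lemma}
\begin{proof}
The only positive zero of $f_4$ is $\mu^2=2\sqrt3-3$. By
\eqref{eq:oscillator}, the function $Y=m^{-2}$ solves
\[
 \ddot Y=\frac{6\dot m^2}{m^4}-\frac{2\ddot m}{m^3}=3(Y-1),
 \qquad Y(0)=1+\frac2{\sqrt3},\qquad \dot Y(0)=0.
\]
Hence $Y=1+\frac2{\sqrt3}\cosh(\sqrt3t)$ for all $t$, and $m\to0$. With
$y=m^2$, $\xi=e^{\sqrt3t}$ and $\beta=e^{i\pi/6}$, this reads
\[
 y=\frac{\sqrt3\,\xi}{|\xi+\beta|^2},\qquad
 |Q|^2=1-y=\frac{|\xi+i|^2}{|\xi+\beta|^2}.
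\]
By \eqref{eq:sigma}, $\Re\sigma-m=(m+m^3)/2$. Thus \eqref{eq:Q} gives
\[
 \frac d{dt}\arg(e^{-it}Q)=\frac y2-\frac y{1-y}
 =\Im\Bigl(-\frac{\dot\xi}{\xi+\beta}+\frac{\dot\xi}{\xi+i}\Bigr)
 =\frac d{dt}\arg\frac{\xi+i}{\xi+\beta}.
\]
So there is a constant $\lambda$ with $|\lambda|=1$ such that
\[
 Q=\lambda e^{it}\,\frac{\xi+i}{\xi+\beta}.
\]
Now $e^{it}=\xi^s$ with $s=i/\sqrt3$, and Euler's beta integral gives
\[
 \int_{\mathbb R}(\dot Q-iQ)\,dt
 =\lambda(\beta-i)\int_0^\infty\frac{\xi^s\,d\xi}{(\xi+\beta)^2}
 =\lambda(\beta-i)\beta^{s-1}\frac{\pi s}{\sin\pi s}\ne0.\qedhere
\]
\end{proof}

\subsection{Nearby periodic motions}

\begin{proposition}\label{prop:source}
For each $\Delta>4$ close enough to $4$ there is $T>0$, with
$T\to\infty$ as $\Delta\to4$, such that
\begin{equation}\label{eq:decay}
 |w_j(t)|\lesssim\chi(t):=e^{-\dist(t,T\mathbb Z)/2},
 \qquad t\in\mathbb R,
\end{equation}
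and such that, for all $n\in\mathbb Z$,
\begin{equation}\label{eq:kappa}
 \kappa_n:=\int_{(n-\frac12)T}^{(n+\frac12)T}\sum_ja_jw_j\,dt
 \qquad\text{satisfies}\qquad |\kappa_n|\gtrsim1.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: The period.}
The zeros $0$ and $2\sqrt3-3<\frac12$ of the cubic $f_4$ are simple, and
$f_4>0$ between them. Also $f_\Delta(0)<0$ for $\Delta>4$. Therefore
$f_\Delta$ is positive between two simple zeros $\nu^2<\mu^2<\frac12$,
where $\nu>0$ and $\nu\to0$ as $\Delta\to4$. By \eqref{eq:oscillator},
$m$ is even and periodic. If $T$ is its least period, then $m$ decreases
from $\mu$ to $\nu$ on $[0,T/2]$. From \eqref{eq:sigma} we have
\begin{equation}\label{eq:sigma-bound}
 |\dot m|\le|\sigma|\le\sqrt3\,m,
\end{equation}
so $T\gtrsim\log(\mu/\nu)\to\infty$.

\medskip
\noindent\textbf{Step 2: Decay.}
Since $f_4'(0)=\frac34$, there is $\eta>0$ such that
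$f_\Delta'\ge\frac14$ on $[0,\eta^2]$ for $\Delta$ near $4$. By
Lemma~\ref{lem:separatrix} and continuous dependence, there is a fixed
$L>0$ with $m(L)<\eta$ for $\Delta$ near $4$. On $[L,T/2]$ we then have
$\ddot m\ge m/4$, that is,
\[
 \frac d{dt}(m-2\dot m)\le-\frac12(m-2\dot m).
\]
Hence $m\le m-2\dot m\lesssim e^{-t/2}$ on $[0,T/2]$, and so
$m\lesssim\chi$ on $\mathbb R$. As $|p|,|q|\ge\frac12$,
\eqref{eq:relative} and \eqref{eq:sigma-bound} give $|w_j|\lesssim m$.
This proves \eqref{eq:decay}.

\medskip
\noindent\textbf{Step 3: The impulses.}
By \eqref{eq:sigma} and \eqref{eq:Q}, both $|Q|$ and $\dot Q/Q$ are
$T$-periodic. So $Q(t+T)/Q(t)$ is a constant of modulus one, and
$|\kappa_n|=|\kappa_0|$. By \eqref{eq:decay} and dominated convergence,
$\kappa_0$ tends to three times the integral in
Lemma~\ref{lem:separatrix} as $\Delta\to4$. This proves
\eqref{eq:kappa}.
\end{proof}

\section{Particle motion and its Hamiltonian}\label{sec:particle}

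Let the vortices be as in Proposition~\ref{prop:source}. A passive
particle is a solution of
\begin{equation}\label{eq:particle}
 \dot z=\sum_j\frac i{\bar z-\bar a_j(t)}.
\end{equation}
We write $z=\rho e^{i\theta}$, with $\theta$ real and continuous in
time, and set
\[
 H(t,z):=\frac{|z|^2}4-\sum_j\log|z-a_j(t)|,\qquad h(t):=H(t,z(t)).
\]
This is the Hamiltonian of the particle in the frame rotating with
angular speed $\frac12$.

\begin{lemma}[Exact identities]\label{lem:exact}
As long as $|z|>2$,
\begin{equation}\label{eq:exact}
 \dot h=\Re\sum_j\frac{w_j}{z-a_j},\qquad
 \dot\theta=\frac12-\frac{\partial_\rho H}{\rho}.
\end{equation}
\end{lemma}
\begin{proof}
Put $W=\sum_j(z-a_j)^{-1}$, so that $\dot z=i\overline W$ and
$\Re(W\dot z)=0$. Then
\[
 \dot h=\Re\Bigl(-\frac i2zW+\sum_j\frac{\dot a_j}{z-a_j}\Bigr),
 \qquad \dot\theta=\frac{\Re(zW)}{\rho^2}.
\]
Now use $zW=3+\sum_ja_j/(z-a_j)$ in the first formula, and
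$\Re(zW)=\rho\,\partial_\rho\sum_j\log|z-a_j|$ in the second.
\end{proof}

For $|z|\ge3$ we have $1\le|z-a_j|\le|z|+2$, and therefore
\begin{equation}\label{eq:size}
 \frac{|z|^2}4-3\log(|z|+2)\le h\le\frac{|z|^2}4,
 \qquad |\dot h|\lesssim\chi,\qquad |\dot z|\le3.
\end{equation}
Let $h_*$ be a large absolute constant. We call a particle
\emph{distant at time $t_0$} if $|z(t_0)|>3$ and $h(t_0)\ge h_*$. The
integral of $\chi$ over a period is at most $4$, while $h\le\frac94$
when $|z|=3$. So such a particle cannot reach the circle $|z|=3$ within
one period, forward or backward. By \eqref{eq:size}, it exists for
$|t-t_0|\le T$ and satisfies there
\begin{equation}\label{eq:confined}
 |z(t)|>3,\qquad h(t)=h(t_0)+O(1),\qquad |z(t)|^2\approx h(t_0).
\end{equation}

\section{Kick and shear over one period}\label{sec:period}

We record the angle at each transition, and the Hamiltonian in the
middle of the following wait:
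\[
 \theta_n:=\theta(nT),\qquad h_n:=h\bigl((n+\tfrac12)T\bigr).
\]

\begin{lemma}[Kick]\label{lem:kick}
There is an absolute constant $c_0>0$ such that, for every particle that
is distant at time $(n-\frac12)T$,
\begin{enumerate}
\item[(i)] if $\kappa_ne^{-2i\theta_n}$ is real and positive, then
$h_n\ge h_{n-1}+c_0/h_{n-1}$;
\item[(ii)] if $\kappa_ne^{-2i\theta_n}$ is real and negative, then
$h_n\le h_{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=|z(nT)|$ and $|t-nT|\le T/2$. By \eqref{eq:confined},
$|z(t)|^2\approx r^2\approx h_{n-1}$. Since $|\dot z|\le3$,
\[
 \frac1{z(t)-a_j(t)}=\frac1{z(t)}+\frac{a_j(t)}{z(nT)^2}
 +O\Bigl(\frac{1+|t-nT|}{r^3}\Bigr).
\]
Insert this in \eqref{eq:exact} and integrate. The first term drops out
because $\sum_jw_j=0$, and \eqref{eq:decay} controls the error. Thus
\[
 h_n-h_{n-1}=\frac{\Re(\kappa_ne^{-2i\theta_n})}{r^2}+O(r^{-3}).
\]
Both claims follow from \eqref{eq:kappa} when $h_*$ is large.
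\end{proof}

\begin{lemma}[Shear]\label{lem:shear}
Let two particles $z,\tilde z$ be distant at time $(n+\frac12)T$, with
$h_n\le\tilde h_n\le M$ and $|\tilde\theta_n-\theta_n|\le\pi$. Then
\[
 |\tilde\theta_{n+1}-\theta_{n+1}|\ge cTM^{-2}(\tilde h_n-h_n)-C.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Freezing the vortices.}
Let $t_*=(n+\frac12)T$ and $b_j=e^{-it_*/2}a_j(t_*)$. For
$|t-t_*|\le T/2$ we have $|\int_{t_*}^t\chi|\le2\chi(t)$. The derivative
of $e^{-it/2}a_j$ is $e^{-it/2}w_j$, so \eqref{eq:decay} and
\eqref{eq:size} give
\[
 e^{-it/2}a_j(t)=b_j+O(\chi(t)),\qquad h(t)=h_n+O(\chi(t)).
\]
Put $\phi=t/2-\theta$ and
$G(\rho,\phi):=\rho^2/4-\sum_j\log|\rho e^{-i\phi}-b_j|$. By
\eqref{eq:exact}, along the particle,
\begin{equation}\label{eq:frozen}
 G=h_n+O(\chi),\qquad \dot\phi=\frac{\partial_\rho G}\rho+O(\chi).
\end{equation}

\medskip
\noindent\textbf{Step 2: Comparing the angles.}
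Expanding the logarithms in powers of $1/\rho$, we find
\[
 \frac{\partial_\rho G}\rho=\frac12-\frac3{\rho^2}+O(\rho^{-3}),\qquad
 \partial_\rho\Bigl(\frac{\partial_\rho G}\rho\Bigr)
 =\frac6{\rho^3}+O(\rho^{-4}).
\]
For large $\rho$ we may therefore use $G\approx\rho^2$ as a coordinate
in place of $\rho$, and write $\partial_\rho G/\rho=V(G,\phi)$ with
$V\approx1$ and $\partial_GV\approx G^{-2}$. This applies to both
particles when $h_*$ is large, and \eqref{eq:frozen} becomes
\[
 \dot\phi=V(h_n,\phi)+O(\chi),\qquad
 \dot{\tilde\phi}=V(\tilde h_n,\tilde\phi)+O(\chi).
\]
Let $\tau$ be a primitive of $1/V(h_n,\cdot)$. Then
\[
 \frac d{dt}\bigl(\tau(\tilde\phi)-\tau(\phi)\bigr)
 =\frac{V(\tilde h_n,\tilde\phi)}{V(h_n,\tilde\phi)}-1+O(\chi)
 \ge cM^{-2}(\tilde h_n-h_n)-C\chi.
\]
Integrate over $[nT,(n+1)T]$, and use
$|\tau(\tilde\phi)-\tau(\phi)|\approx|\tilde\theta-\theta|$ at both
endpoints.
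\end{proof}

\section{Iteration and outward motion}\label{sec:iteration}

Alternating the two lemmas carries a particle from a fixed disk to any
prescribed distance.

\begin{proposition}\label{prop:passive}
There is an absolute constant $R>3$ with the following property. For
every $A>0$, there are a solution of \eqref{eq:vortices} with
$|a_j|\le2$ and a solution of \eqref{eq:particle} on some interval
$[0,t_1]$ such that
\[
 |z(0)|<R,\qquad |z(t_1)|>A,\qquad |z|>3\ \text{ on }[0,t_1].
\]
\end{proposition}

We use a standard consequence of the intermediate value theorem. If $F$
is a continuous real function on a compact interval $I$, and $F(I)$
contains a compact interval $J$, then $F(I')=J$ for some compact
interval $I'\subset I$. To see this, take a shortest subinterval whose
endpoints are mapped to the two endpoints of $J$.

\begin{proof}
\textbf{Step 1: The initial segment.}
Let $\ell\ge h_*$ be a large absolute constant and $R=4\sqrt\ell$.
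Consider the particles with $z(0)\in I:=[\sqrt\ell,3\sqrt\ell]$ and
$\theta_0=0$. We regard $h_n$ and $\theta_n$ as functions of $z(0)$. By
\eqref{eq:size}, all these particles are distant at time $0$. By
\eqref{eq:confined}, $h_0=z(0)^2/4+O(\log\ell)$, so
$h_0(I)\supset[\ell,\ell+1]$.

Given $A$, set
\[
 M=\ell+1+A^2,\qquad \delta=\min\Bigl\{1,\frac{c_0}{2M}\Bigr\},\qquad
 \ell_n=\ell+n\delta.
\]
Then choose the vortex motion in Proposition~\ref{prop:source} with $T$
so large that $cTM^{-2}\delta-C\ge\pi$, where $c$ and $C$ are the
constants of Lemma~\ref{lem:shear}.

\medskip
\noindent\textbf{Step 2: Nested intervals.}
For each $n\ge0$ with $\ell_{n+1}\le M$, we construct a compact interval
$I_n\subset I$ whose particles stay in $\{|z|>3\}$ up to time
$(n+\frac12)T$, and such that
\begin{equation}\label{eq:induction}
 h_n(I_n)=[\ell_n,\ell_{n+1}],\qquad
 \theta_n(I_n)\text{ has length at most }\pi.
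\end{equation}
Step~1 provides $I_0$. Suppose that $I_n$ has been found. Its particles
are distant at time $(n+\frac12)T$. They therefore stay in $\{|z|>3\}$
for one more period, and $\theta_{n+1}$ and $h_{n+1}$ are continuous on
$I_n$.

Apply Lemma~\ref{lem:shear} to two particles of $I_n$ with $h_n=\ell_n$
and $\tilde h_n=\ell_{n+1}$. It shows that $\theta_{n+1}(I_n)$ has
length at least $\pi$. Choose a compact interval $I'\subset I_n$ for
which $\theta_{n+1}(I')$ has length exactly $\pi$. On $I'$, the number
$\kappa_{n+1}e^{-2i\theta_{n+1}}$ describes a full circle about the
origin. By Lemma~\ref{lem:kick}, $I'$ contains one particle with
\[
 h_{n+1}\ge h_n+2\delta\ge\ell_{n+2}
\]
and another with $h_{n+1}\le h_n\le\ell_{n+1}$. Hence some
$I_{n+1}\subset I'$ satisfies \eqref{eq:induction} with $n+1$ in place
of $n$.

For the last admissible $n$, some particle has
$h_n=\ell_{n+1}>M-1>A^2$. By \eqref{eq:size}, it satisfies $|z(t_1)|>A$
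at $t_1=(n+\frac12)T$.
\end{proof}

\section{Proof of the main theorem}\label{sec:patch}

We need two classical facts about the flows of bounded solutions of
\eqref{eq:euler}.

\begin{enumerate}
\item[(a)] \emph{Localization} (\cite{MP93}; see also
\cite[Chapter 4]{MP94}). Let $a_j$ solve \eqref{eq:vortices} without
collisions on $[0,t_1]$. Let $\Phi^\varepsilon$ be the Euler flow with
initial vorticity $2\varepsilon^{-2}\mathbf1_{E_\varepsilon}$, where
$E_\varepsilon=\bigcup_jB_\varepsilon(a_j(0))$. For every $\eta>0$ and
all sufficiently small $\varepsilon$,
\[
 \Phi_t^\varepsilon\bigl(B_\varepsilon(a_j(0))\bigr)
 \subset B_\eta(a_j(t)),\qquad 0\le t\le t_1,\quad j=1,2,3.
\]
\item[(b)] \emph{Continuity of the flow.} If initial vorticities are
uniformly bounded, are supported in a fixed disk, and converge in $L^1$,
then their flows converge to the flow of the limit, locally uniformly in
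space and time.
\end{enumerate}
Fact (b) belongs to Yudovich theory \cite[Section 8.2]{MB}. The
velocities are uniformly bounded and uniformly log-Lipschitz, so the
flows and their inverses are equicontinuous. Every subsequential limit
is the flow of a bounded solution with the limiting datum, and that
solution is unique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a_j$, $z$ and $t_1$ from Proposition~\ref{prop:passive} with
$A=RN+2$, so that $|z(t_1)-a_1(t_1)|>RN$. Each disk in (a) carries
circulation $2\pi$. Hence, as $\varepsilon\to0$, the velocity field of
$\Phi^\varepsilon$ converges uniformly on
$[0,t_1]\times\{|z|\ge\frac52\}$ to the field in \eqref{eq:particle}.
The latter is Lipschitz there, so Gr\"onwall's inequality gives
$\Phi^\varepsilon_{t_1}(z(0))\to z(t_1)$. Also
$\Phi^\varepsilon_{t_1}(a_1(0))\to a_1(t_1)$ by (a). Fix $\varepsilon<1$
so small that the three disks have disjoint closures and
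\begin{equation}\label{eq:separated}
 \bigl|\Phi^\varepsilon_{t_1}(z(0))
 -\Phi^\varepsilon_{t_1}(a_1(0))\bigr|>RN.
\end{equation}

Connect the three closed disks and the point $z(0)$ into a tree by three
disjoint smooth arcs in $B_R$. Shrinking smooth neighborhoods of this
tree are simply connected domains $U_k\subset B_R$ with $C^\infty$
boundary. They contain $E_\varepsilon$ and $z(0)$, and
$|U_k\setminus E_\varepsilon|\to0$. Let $\omega_k$ be the solution with
initial vorticity $2\varepsilon^{-2}\mathbf1_{U_k}$. Since $\varepsilon$
is fixed, (b) shows that \eqref{eq:separated} also holds for the flow of
$\omega_k$ when $k$ is large. The image of $U_k$ at time $t_1$ then has
diameter greater than $RN$.

Finally, with $\gamma=\varepsilon^2/2$, the function
$\omega(t,x)=\gamma\,\omega_k(\gamma t,Rx)$ solves \eqref{eq:euler}. It
is the patch $\mathbf1_{D_t}$ with $D_0=R^{-1}U_k\subset B_1$, and
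$\diam D_{T_N}>N$ for $T_N=t_1/\gamma$.
\end{proof}

\end{document}
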